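# Isomorphism has a Π⁰₂ graphing of diameter two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arant proved that computable isomorphism of countable structures, a $\Sigma^0_3$ relation, is the connectedness relation of a $\Pi^0_2$ graph of diameter 2. We obtain the same conclusion for isomorphism and biembeddability, which in general are not Borel. These results and Arant's follow from one theorem about equivalence relations that contain the orbit relation of a Polish group action. The optimal Borel rank in its boldface form is $\mathbf\Pi^0_2$ on zero-dimensional spaces and $\mathbf\Pi^0_3$ in general. We also show that the Friedman–Stanley jump of every $\Sigma^1_1$ equivalence relation has a $\Pi^0_2$ graphing of diameter at most 2, and we answer both questions in Arant's paper.

## 1. Introduction

A *graphing* of an equivalence relation $E$ is a simple undirected graph whose components are the $E$-classes. It has *diameter at most 2* if any two equivalent points are joined by a path of length at most 2. Pointclasses are lightface unless printed in bold.

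### Previously known results

- Arant [A, Theorem 6.3 and Corollary 6.6] proved that, for every computable language, computable isomorphism has a $\Pi^0_2$ graphing of diameter 2. He treated several other $\Sigma^0_3$ relations individually.
- For the Friedman–Stanley jump, he proved that a $\Pi^0_n$ graphing of $E$ of finite diameter $\ell$, where $n\ge2$, yields a $\Pi^0_n$ graphing of $E^+$ of diameter at most $\max(2,\ell)$. He also proved that $E^+$ has a Borel graphing if $E$ does [A, Theorems 7.1 and 7.6].
- Shinko and Weilacher [A, Theorem 3.9] showed that an equivalence relation on $2^{\mathbb N}$ with a $\mathbf\Sigma^0_2$ graphing is itself $\mathbf\Sigma^0_2$.
- Arant, Kechris and Lutz [AKL] proved that isomorphism and biembeddability have Borel graphings.
- Hu [H, Theorem 4.1] recently proved that the orbit relation of every Borel action of a Polish group has a Borel graphing of diameter at most 2, with further combinatorial properties.

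The last two results state no bound on the Borel rank of the graph.

### New results

Let a Polish group $\Gamma$ act continuously on a $\Pi^0_2$ set $X\subseteq\mathbb N^{\mathbb N}$, with orbit relation $E_\Gamma$. Call the action *computable* if there are a complete compatible metric $d$ on $\Gamma$ and an enumeration $(\gamma_i)$ of a dense subgroup $\Lambda$ such that:

- indices of products and inverses can be computed;
- the relation $d(\gamma_i,\gamma_j)<2^{-n}$ is c.e.;
- the map $(i,x)\mapsto\gamma_ix$ is computable on $\mathbb N\times X$.

**Theorem A.** *Fix a computable action, and let $E\supseteq E_\Gamma$ be an equivalence relation on $X$.*

1. *Suppose that $E$ is $\Sigma^0_{n+1}$, where $n\geq2$, and that every $E$-class is a single orbit or contains an infinite orbit. Then $E$ has a $\Pi^0_n$ graphing of diameter at most 2.*
2. *Suppose that $E$ is $\Sigma^1_1$, and that every $E$-class is a single orbit or contains an uncountable orbit. Then $E$ has a $\Pi^0_2$ graphing of diameter at most 2. In particular, $E_\Gamma$ has one.*

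Let $X_L$ be the space of $L$-structures on $\mathbb N$. Call a structure *trivial* if every permutation of $\mathbb N$ is an automorphism of it.

**Corollary B.** *For every computable language $L$, the following relations on $X_L$ have $\Pi^0_2$ graphings of diameter at most 2.*

1. *Every $\Sigma^0_3$ equivalence relation whose classes are closed under finitely supported permutations and which identifies no two distinct trivial structures. This includes computable isomorphism and computable biembeddability.*
2. *Isomorphism and biembeddability.*

Part (1) contains Arant's main theorem. Part (2) has the same conclusion for relations that need not be Borel.

**Theorem C.** *Let a Polish group $\Gamma$ act continuously on a Polish space $X$. Let $E\supseteq E_\Gamma$ be an analytic equivalence relation, each class of which is a single orbit or contains an uncountable orbit. Then $E$ has a $\mathbf\Pi^0_3$ graphing of diameter at most 2. If $X$ is zero-dimensional, the graphing can be taken $\mathbf\Pi^0_2$.*

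*Both bounds are optimal. They cannot be replaced by $\mathbf\Sigma^0_3$ and $\mathbf\Sigma^0_2$ respectively, even for compact $X$ and with no restriction on the diameter.*

For $x,y\in X^{\mathbb N}$, recall that $xE^+y$ means $\{[x_i]_E:i\in\mathbb N\}=\{[y_i]_E:i\in\mathbb N\}$. The next theorem removes the graphability hypotheses from Arant's theorems on jumps.

**Theorem D.** *For an equivalence relation $E$ on a recursive Polish space, $E^+$ has a $\Pi^0_2$ graphing of diameter at most 2 if and only if $E$ is $\Sigma^1_1$. This relativizes to any parameter.*

Finally, we answer Questions 1 and 2 of [A].

**Theorem E.**

1. *For every $n\ge2$ there is a $\Sigma^0_n$ equivalence relation on $\mathbb N^{\mathbb N}$, with all classes countably infinite, that has no $\mathbf\Pi^0_n$ graphing.*
2. *Turing equivalence on $\mathbb N^{\mathbb N}$ has a $\Pi^0_1$ graphing of diameter at most 2.*

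**Sources of the methods.** Storing a witness to equivalence in a common neighbour is the method of [AKL] and [A]. Section 3 is an effective relative of the Slaman–Steel marker lemma. Section 4 uses the scheme of [H, Theorem 3.1]: pair points by small group elements, and control convergence with finite sets of products. Hu's regions are defined with category quantifiers. Here they are replaced by decidable or $\mathbf\Delta^0_2$ sets, and membership in an orbit is certified by a $\Pi^0_2$ condition.

## 2. Preliminaries

Say that a relation $R$ *links* $x$ and $y$ if $xRz$ and $yRz$ for some $z$. Suppose $R\subseteq E$ links every pair of distinct $E$-equivalent points. Symmetrizing $R$ and deleting the diagonal then gives a graphing of $E$ of diameter at most 2 [A, Lemma 2.1]. This operation preserves $\Pi^0_n$ and $\mathbf\Pi^0_n$ for $n\ge2$.

Let a Polish group $\Gamma$ act continuously on a Polish space, and let $\Lambda\le\Gamma$ be countable and dense, with orbit relation $E_\Lambda$. We use two standard facts.

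- The set $\Lambda x$ is dense in $\Gamma x$. So it is infinite if $\Gamma x$ is.
- By the Baire category theorem, $\Gamma x$ is countable exactly when the stabilizer of $x$ is open. In that case $\Gamma x=\Lambda x$.

For a computable action, $E_\Gamma$ is $\Sigma^1_1$. Indeed, $xE_\Gamma y$ holds exactly when some sequence $(i_n)$ satisfies $d(\gamma_{i_n},\gamma_{i_{n+1}})<2^{-n}$ for all $n$ and $\gamma_{i_n}x\to y$.

A subset of $X$ is *decidable* if its characteristic function is computable on $X$. Decidable sets are clopen in $X$. They are uniformly closed under Boolean operations and under translation by elements of $\Lambda$. Since $X$ is $\Pi^0_2$, a set that is $\Pi^0_n$ relative to $X$ or $X^2$ is $\Pi^0_n$ whenever $n\ge2$.

## 3. Coding numbers: proof of Theorem A(1)

Fix a computable action. We need points that code a large number $k$ and whose displacement from a base point is also bounded in terms of $k$.

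**Lemma 3.1.** *There are pairwise disjoint, uniformly decidable sets $D_k\subseteq X$, and a computable sequence of finite sets $F_k\subseteq\Lambda$, with the following properties.*

*(a) If $O$ is a finite $\Lambda$-orbit with at least two points, then $O=F_kz$ for some $k$ and some $z\in D_k$.*

*(b) Every infinite $\Lambda$-orbit contains a point $w$ that belongs to $F_kD_k$ for infinitely many $k$.*

*Proof.* Computably list all pairs $(N_k,\lambda_k)$ consisting of a basic clopen subset of $X$ and an element of $\Lambda$. Put
$$A_0=X,\qquad D_k=(A_k\cap N_k)\cap\lambda_k^{-1}(A_k\setminus N_k),\qquad A_{k+1}=A_k\setminus D_k.$$
These sets are uniformly decidable, and $\lambda_kD_k\subseteq A_k\setminus N_k\subseteq A_{k+1}$.

The set $A_\infty=\bigcap_kA_k$ meets each $\Lambda$-orbit at most once. For suppose that $x\ne\lambda x$ both lie in it. Choose $k$ with $\lambda_k=\lambda$, $x\in N_k$ and $\lambda x\notin N_k$. Then $x\in D_k$, a contradiction.

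Define $r_0(x)=x$ and
$$r_{k+1}(x)=\begin{cases}\lambda_kr_k(x)&\text{if }r_k(x)\in D_k,\\ r_k(x)&\text{otherwise.}\end{cases}$$
By induction, $r_k$ maps $X$ into $A_k$ and is the identity on $A_k$. Put
$$B_k=\{\lambda_k^{e_k}\cdots\lambda_0^{e_0}:e_0,\dots,e_k\in\{0,1\}\},\qquad F_k=B_k^{-1}B_k.$$
Then $r_{k+1}(x)\in B_kx$. Hence each $r_k$ is finite-to-one, and
$$r_{k+1}(x)=r_{k+1}(z)\ \Longrightarrow\ x\in F_kz.\tag{1}$$

(a) Since $O\not\subseteq A_\infty$, there is a largest $k$ such that $O$ meets $D_k$. Take $z\in O\cap D_k$. We have $O\cap A_{k+1}\subseteq A_\infty$, so $r_{k+1}$ is constant on $O$. Now apply (1).

(b) Let $O$ be an infinite $\Lambda$-orbit. Suppose first that some $w\in O$ satisfies $r_k(w)\in D_k$ for infinitely many $k$. For each such $k$, the point $z=r_k(w)$ satisfies $r_{k+1}(z)=r_{k+1}(w)$. So $w\in F_kD_k$ by (1).

Otherwise the sequence $(r_k(x))_k$ is eventually constant for every $x\in O$. Its final value must be the unique point $w\in O\cap A_\infty$. Given $m$, choose $x\in O$ with $r_m(x)\neq w$, using that $r_m$ is finite-to-one. Let $k\ge m$ be the last index with $r_k(x)\ne w$. Then $r_k(x)\in D_k$, and $w=\lambda_kr_k(x)\in F_kD_k$. ∎

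**Proposition 3.2.** *Let $n\geq2$, and let $E\supseteq E_\Lambda$ be a $\Sigma^0_{n+1}$ equivalence relation. Suppose every $E$-class is a single $\Lambda$-orbit or contains an infinite one. Then some $\Pi^0_n$ relation $R\subseteq E$ links all pairs of distinct $E$-equivalent points.*

*Proof.* Write $E=\bigcup_kP_k$, where the $P_k$ are increasing, uniformly $\Pi^0_n$, and contain the diagonal of $X$. For $x,z\in X$, define
$$xRz\iff z\in\bigcup_kD_k\ \text{ and }\ \forall k\,\big[z\in D_k\Rightarrow\exists\lambda\in F_k\ (x,\lambda z)\in P_k\big].$$
The quantifier over $F_k$ is bounded, so $R$ is $\Pi^0_n$. Also $R\subseteq E$, because $E_\Lambda\subseteq E$.

Let $x\neq y$ be $E$-equivalent. If their class is a finite orbit, the point $z$ from Lemma 3.1(a) links them. Otherwise their class contains a point $w$ as in Lemma 3.1(b). Choose $k$ with $w\in F_kD_k$, large enough that $(x,w),(y,w)\in P_k$. Any $z\in D_k$ with $w\in F_kz$ links $x$ and $y$. ∎

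Theorem A(1) now follows from the facts in Section 2.

## 4. Coding reals: Theorem A(2) and the upper bounds in Theorem C

We treat two settings together. In the *effective setting* the action is computable. In the *general setting* it is any continuous action on a Polish space $X$, and we fix a complete compatible metric $d$ on $\Gamma$ and a countable dense subgroup $\Lambda$.

Fix a countable basis and a compatible metric $\rho$ for $X$. In the effective setting use the standard ones.

### The construction

For each finite sequence $t$ from $\mathbb N\times\{0,1\}$ we define a $\mathbf\Delta^0_2$ set $V_t\subseteq X$ and a finite set $H_t\subseteq\Lambda$. Start with $V_\emptyset=X$ and $H_\emptyset=\{1\}$.

Given $V_t$ and $H_t$, let
$$\Omega_t=\{\gamma\in\Gamma: d(\gamma g,g)<2^{-|t|}\text{ and }d(\gamma^{-1}g,g)<2^{-|t|}\text{ for all }g\in H_t\}.$$
This is an open neighbourhood of $1$. Write $V_t$ as an increasing union of a sequence of closed subsets of $X$. In the effective setting $V_t$ will be decidable, and we take all these closed sets equal to $V_t$.

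List all triples $(N_i,\lambda_i,C_i)$, $i\in\mathbb N$, where $N_i$ is a basic open set, $\lambda_i\in\Lambda\cap\Omega_t$, and $C_i$ is one of the chosen closed sets. The list depends on $t$. By recursion on $i$, put
$$
\begin{aligned}
C_i'&=C_i\setminus\bigcup_{j<i}\big(V_{t^\frown(j,0)}\cup V_{t^\frown(j,1)}\big),\\
V_{t^\frown(i,0)}&=(C_i'\cap N_i)\cap\lambda_i^{-1}(C_i'\setminus N_i),\\
V_{t^\frown(i,1)}&=\lambda_iV_{t^\frown(i,0)},\\
H_{t^\frown(i,0)}=H_{t^\frown(i,1)}&=H_t\cup\lambda_iH_t\cup\lambda_i^{-1}H_t.
\end{aligned}
$$
The sets $V_{t^\frown(i,b)}$ are pairwise disjoint and $\mathbf\Delta^0_2$, and their closures lie in $V_t$. In the effective setting $\Lambda\cap\Omega_t$ is nonempty and uniformly c.e., so the lists can be chosen computably. The $V_t$ are then uniformly decidable, and $t\mapsto H_t$ is computable.

Let $S_t=V_t\setminus\bigcup_{i,b}V_{t^\frown(i,b)}$. Then
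$$\lambda\in\Lambda\cap\Omega_t\ \text{ and }\ x,\lambda x\in S_t\quad\Longrightarrow\quad\lambda x=x.\tag{2}$$
Otherwise some triple in the list has $\lambda_i=\lambda$, $x\in C_i\cap N_i$ and $\lambda x\in C_i\setminus N_i$. Both points lie in $C_i'$, so $x\in V_{t^\frown(i,0)}$, a contradiction.

Put
$$D=\bigcap_n\bigcup_{|t|=n}V_t.$$
Each $z\in D$ determines a unique branch $\beta_z\in(\mathbb N\times\{0,1\})^{\mathbb N}$ such that $z\in V_{\beta_z|n}$ for all $n$. For any branch $\beta$, let $c(\beta)\in2^{\mathbb N}$ be its sequence of second coordinates, and let $H_\beta=\bigcup_nH_{\beta|n}$.

**Lemma 4.1.** *For every branch $\beta$ and every $w\in X$, we have $\overline{H_\beta w}\subseteq\Gamma w$.*

*Proof.* Every element of $H_{\beta|(n+1)}$ is within $2^{-n}$ of $H_{\beta|n}$. So every element of $H_\beta$ is within $2^{1-n}$ of the finite set $H_{\beta|n}$. Thus $H_\beta$ is totally bounded, and its closure $K$ in $\Gamma$ is compact. The set $Kw\subseteq\Gamma w$ is compact and contains $H_\beta w$. ∎

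**Lemma 4.2.** *Every uncountable orbit contains a point $w$ with the following property. For every $a\in2^{\mathbb N}$ there is $z\in D$ such that $c(\beta_z)=a$ and $z\in\overline{H_{\beta_z}w}$.*

*Proof.* Let $\Gamma x$ be uncountable. We first show that each Borel set $M_t=\{g\in\Gamma:gx\in S_t\}$ is meagre.

Otherwise $M_t$ is comeagre in a nonempty open set $W$. Choose $g\in W$ outside the meagre set $\Lambda(W\setminus M_t)$. If $\lambda\in\Lambda\cap\Omega_t\cap Wg^{-1}$, then $g$ and $\lambda g$ both lie in $M_t$. So $\lambda$ fixes $gx$, by (2). The stabilizer of $gx$ is closed, and therefore contains the whole neighbourhood $\Omega_t\cap Wg^{-1}$ of $1$. Thus it is open and the orbit is countable, a contradiction.

Choose $g\notin\bigcup_t\Lambda M_t$ and put $w=gx$. Then $\Lambda w$ misses every $S_t$.

Given $a$, we construct $t_n$ of length $n$ and $g_n\in H_{t_n}$ with $g_nw\in V_{t_n}$. Start with $t_0=\emptyset$ and $g_0=1$. Since $g_nw\notin S_{t_n}$, there is a pair $(i,b)$ with $g_nw\in V_{t_n{}^\frown(i,b)}$. With $\lambda_i$ taken from the list for $t_n$, put
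$$t_{n+1}=t_n{}^\frown(i,a(n)),\qquad g_{n+1}=\lambda_i^{\,a(n)-b}g_n.$$
The requirements are preserved, and $d(g_{n+1},g_n)<2^{-n}$.

So $g_n$ converges to some $g_\infty\in\Gamma$. Let $z=g_\infty w=\lim_n g_nw$. For each $n$ we have $z\in\overline{V_{t_{n+1}}}\subseteq V_{t_n}$. Hence $z\in D$, $\beta_z=\bigcup_nt_n$, and $c(\beta_z)=a$. Every $g_n$ belongs to $H_{\beta_z}$, so $z\in\overline{H_{\beta_z}w}$. ∎

### The graph

In the effective setting, the set $\{(x,y,w):xEw\text{ and }yEw\}$ is $\Sigma^1_1$. So it is the image of a $\Pi^0_2$ set $P\subseteq2^{\mathbb N}$ under a computable map
$$(\pi_0,\pi_1,\pi_2):P\to X^3.$$
To see this, write the set as the projection of a $\Pi^0_1$ subset of $(\mathbb N^{\mathbb N})^4$, and identify that space with the binary sequences containing infinitely many ones. In the general setting we take $P$ to be $G_\delta$ and the map continuous.

Let $Q(x,z,\beta)$ be the conjunction of the following conditions, where $a=c(\beta)$:

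- $a\in P$;
- $x=\pi_0(a)$ or $x=\pi_1(a)$;
- $\forall m\ \exists n\ \exists g\in H_{\beta|n}\ \ \rho(g\pi_2(a),z)<2^{-m}$.

Then $Q$ is $\Pi^0_2$ in the effective setting and $G_\delta$ in the general setting. The third condition says that $z\in\overline{H_\beta\pi_2(a)}$. Define
$$xR_1z\iff z\in D\text{ and }Q(x,z,\beta_z).$$

If $xR_1z$, then $xE\pi_2(a)$, and $z\in\Gamma\pi_2(a)$ by Lemma 4.1. Thus $R_1\subseteq E$.

Suppose that $xEy$ and that their class contains an uncountable orbit. Take $w$ in that orbit as in Lemma 4.2. Choose $a\in P$ that maps to $(x,y,w)$. The point $z$ that the lemma gives for $a$ satisfies $xR_1z$ and $yR_1z$.

Every remaining $E$-class is a countable $\Gamma$-orbit, hence a single $\Lambda$-orbit.

**The effective setting.** Here $D$ is $\Pi^0_2$ and $z\mapsto\beta_z$ is computable on $D$. So $R_1$ is $\Pi^0_2$. Proposition 3.2, applied to $E_\Lambda$ with $n=2$, gives a $\Pi^0_2$ relation $R_0\subseteq E_\Lambda$ that links distinct points of each $\Lambda$-orbit. Then $R_0\cup R_1\subseteq E$ links all pairs of distinct $E$-equivalent points. This proves Theorem A(2).

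**Zero-dimensional spaces.** Such a Polish space is homeomorphic to a closed subset of $\mathbb N^{\mathbb N}$. Relative to a suitable oracle, the action is then computable and $E$ is $\Sigma^1_1$. The relativized proof gives a $\mathbf\Pi^0_2$ graphing.

**The general setting.** Each $V_t$ is $F_\sigma$, so $D$ is $\mathbf\Pi^0_3$. Under the map $(x,z)\mapsto(x,z,\beta_z)$, preimages of open sets are relatively $F_\sigma$ in $X\times D$. Hence $R_1$ is $\mathbf\Pi^0_3$. Since $E_\Lambda$ is $F_\sigma$, the relation $E_\Lambda\cup R_1\subseteq E$ is $\mathbf\Pi^0_3$, and it links all equivalent pairs. This proves the upper bounds in Theorem C. ∎

## 5. Structures and jumps

**Proof of Corollary B.** Code $X_L$ as a $\Pi^0_1$ subset of $\mathbb N^{\mathbb N}$. Let $\Lambda$ be the group of finitely supported permutations of $\mathbb N$. The usual actions on $X_L$ of $S_\infty$ and of the discrete group $\Lambda$ are both computable. The result for isomorphism is therefore a case of Theorem A(2). The other cases use two claims.

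*Claim 1. If $\Lambda x$ is finite, then $x$ is trivial.*

By density, $S_\infty x$ is finite. The kernel of the action on this orbit is a closed normal subgroup of finite index, so it is open. It therefore contains a transposition, and by normality all transpositions. Being closed, it equals $S_\infty$.

*Claim 2. If $S_\infty x$ is countable and $y$ is biembeddable with $x$, then $y\cong x$.*

Write $a\sim b$ if $a=b$ or the transposition $(a\ b)$ is an automorphism of $x$. This is an equivalence relation on $\mathbb N$. Since $\operatorname{Aut}(x)$ is open, $\sim$ has a cofinite class $T$. Put $F=\mathbb N\setminus T$.

Let $f:x\to y$ and $g:y\to x$ be embeddings, and let $e=gf$. If $e(a)$ and $e(b)$ are distinct points of $T$, their transposition is an automorphism preserving the range of $e$. It follows that $a\sim b$. So the cofinite set $e^{-1}(T)$ lies in one $\sim$-class, which must be $T$. Thus $e(F)\subseteq F$, and hence $F=e(F)\subseteq\operatorname{ran}(g)$.

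Choose an injection $j:\mathbb N\to\mathbb N$ that fixes $F$ pointwise and has the same range as $g$. On each finite set, $j$ agrees with an automorphism of $x$. So $j$ is a self-embedding of $x$, and $g^{-1}j$ is an isomorphism from $x$ to $y$. This proves Claim 2.

By Claim 2, biembeddability satisfies the hypothesis of Theorem A(2). This completes (2).

For (1), a class with more than one element contains a nontrivial structure. By Claim 1 it contains an infinite $\Lambda$-orbit, so Theorem A(1) applies with $\Gamma=\Lambda$. Computable isomorphism and computable biembeddability are $\Sigma^0_3$ and contain $E_\Lambda$. They identify no two distinct trivial structures, by Claim 2. ∎

Similarly, Theorem A(1) applies to every $\Sigma^0_3$ equivalence relation on $2^{\mathbb N}$ that contains eventual equality, using the group of finite bit flips.

**Proof of Theorem D.** If $E^+$ has a $\Pi^0_2$ graphing, then $E^+$ is $\Sigma^1_1$. Restricting to constant sequences shows that $E$ is $\Sigma^1_1$.

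Conversely, let $E$ be a $\Sigma^1_1$ equivalence relation on $X$. Then $E^+$ is $\Sigma^1_1$. So there is a $\Pi^0_2$ set $Q\subseteq X^{\mathbb N}\times X^{\mathbb N}\times2^{\mathbb N}$ with
$$xE^+w\iff\exists a\ Q(x,w,a).$$
Consider the $\Pi^0_2$ set
$$D=\{z\in X^{\mathbb N}:z_0\ne z_1\text{ and }\forall n\ z_{2n+2}\in\{z_0,z_1\}\}.$$
For $z\in D$, let $c(z)(n)$ be the bit $b$ with $z_{2n+2}=z_b$. The map $c$ is computable on $D$, because there $c(z)(n)=b$ is equivalent to the $\Sigma^0_1$ condition $z_{2n+2}\ne z_{1-b}$. Write $c(z)=c_0(z)\oplus c_1(z)$.

The sequence $w(z)=(z_0,z_1,z_3,z_5,\dots)$ has the same set of entries as $z$. So
$$xRz\iff z\in D\text{ and }\big[Q(x,w(z),c_0(z))\text{ or }Q(x,w(z),c_1(z))\big]$$
defines a $\Pi^0_2$ subset of $E^+$.

Let $x\ne y$ be $E^+$-equivalent, and choose $i$ with $x_i\neq y_i$. The sequence $w=(x_i,y_i,x_0,x_1,\dots)$ is equivalent to both. Choose $a,b$ with $Q(x,w,a)$ and $Q(y,w,b)$. There is $z\in D$ with $w(z)=w$ and $c(z)=a\oplus b$, and it links $x$ and $y$. ∎

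## 6. Optimality

### The lower bounds in Theorem C

For a language with one binary relation, $X_L$ is a Cantor space and isomorphism is not Borel [FS]. By the Shinko–Weilacher theorem, isomorphism has no $\mathbf\Sigma^0_2$ graphing. This is the zero-dimensional lower bound.

For the other bound, put
$$d_m=(m+1)2^m,\qquad Z=\prod_{m\in\mathbb N}S^{d_m}.$$
The compact group $K=\{\pm1\}^{\mathbb N}$ acts freely on this product of spheres by coordinatewise multiplication. The next lemma is proved by the standard cohomological method for Borsuk–Ulam theorems; compare [FH].

**Lemma 6.1.** *For any sequence of open sets $U_j\subseteq Z$, there is a $K$-orbit $O$ such that every $U_j\cap O$ is compact.*

*Proof.* Choose continuous $f_j:Z\to\mathbb R$ with $U_j=\{f_j>0\}$. For finite $s\subseteq\mathbb N$, let $\chi_s(\gamma)=\prod_{i\in s}\gamma(i)$. Using Haar measure on $K$, define the continuous functions
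$$f_{j,s}(z)=\int_K f_j(\gamma z)\chi_s(\gamma)\,d\gamma.$$
They satisfy $f_{j,s}(\gamma z)=\chi_s(\gamma)f_{j,s}(z)$.

It suffices to find a common zero $z$ of all $f_{j,s}$ with $s\ne\emptyset$ and $j\le\max s$. For such $z$, the Fourier expansion of $\gamma\mapsto f_j(\gamma z)$ involves only subsets of $\{0,\dots,j-1\}$. This function is therefore locally constant, and $U_j\cap Kz$ is compact.

By compactness of $Z$, we need only treat the equations with $\max s\le M$, for each fixed $M$. Freeze the coordinates after $M$, and let $B=\prod_{m\le M}\mathbb{RP}^{d_m}$. Then
$$H^*(B;\mathbb F_2)=\mathbb F_2[u_0,\dots,u_M]/(u_0^{d_0+1},\dots,u_M^{d_M+1}),$$
where $u_i$ is the first Stiefel–Whitney class of the tautological line bundle $L_i$ of the $i$th factor.

By equivariance, $f_{j,s}$ is a section of $\bigotimes_{i\in s}L_i$, whose first Stiefel–Whitney class is $\sum_{i\in s}u_i$. Together our functions form a section of the direct sum of these line bundles, with one summand for each pair $(j,s)$. The top Stiefel–Whitney class of the sum is $q_0\cdots q_M$, where
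$$q_m=\prod_{\max s=m}\Big(\sum_{i\in s}u_i\Big)^{m+1}.$$
There are $2^m$ sets $s$ with maximum $m$. So $q_m\equiv u_m^{d_m}$ modulo the ideal $(u_0,\dots,u_{m-1})$. That ideal is annihilated by $u_0^{d_0}\cdots u_{m-1}^{d_{m-1}}$. By induction,
$$q_0\cdots q_M=u_0^{d_0}\cdots u_M^{d_M}\ne0.$$
A vector bundle with a nowhere-zero section has zero top Stiefel–Whitney class [MS, §4]. So our section has a zero. ∎

Let
$$Y=2^{\mathbb N}\times(Z\sqcup Z/K).$$
This space is compact and metrizable. Let $K$ act on $Z$ as above, and trivially on $2^{\mathbb N}$ and $Z/K$. Let $q:Y\to2^{\mathbb N}\times Z/K$ be the natural map.

Take a $\mathbf\Sigma^0_3$ subset of $2^{\mathbb N}\times(2^{\mathbb N}\times Z)$ that is universal for the $\mathbf\Sigma^0_3$ subsets of $2^{\mathbb N}\times Z$. Write it as $\bigcup_j\bigcap_kU_{j,k}$, with $U_{j,k}$ open and decreasing in $k$. Put
$$U^p_{j,k}=\{z:(p,p,z)\in U_{j,k}\},\qquad J=\{(p,O)\in 2^{\mathbb N}\times Z/K:\forall j\,\exists k\ \ O\cap U^p_{j,k}=\emptyset\}.$$
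The quotient map $Z\to Z/K$ is open, so the condition $O\cap U^p_{j,k}=\emptyset$ is closed. Thus $J$ is $\mathbf\Pi^0_3$. Define
$$yEy'\iff Ky=Ky'\ \text{ or }\ q(y)=q(y')\in J.$$
This is a $\mathbf\Pi^0_3$ equivalence relation. Each class is either one orbit or the union of a fixed point and an uncountable orbit. So $E$ satisfies the hypotheses of Theorem C.

Suppose that $G$ is a $\mathbf\Sigma^0_3$ graphing of $E$. Let $p$ be a code for the $\mathbf\Sigma^0_3$ set $\{(p',z):(p',z)\,G\,(p',Kz)\}$. Then
$$(p,z)\,G\,(p,Kz)\iff z\in\bigcup_j\bigcap_kU^p_{j,k}.\tag{3}$$
If $z$ satisfied the right side, then $(p,Kz)\notin J$, and the edge on the left would join inequivalent points. So both sides of (3) fail for every $z$.

Lemma 6.1 gives an orbit $O$ such that all the sets $O\cap U^p_{j,k}$ are compact. For fixed $j$ they decrease and have empty intersection, so one of them is empty. Hence $(p,O)\in J$.

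The class of the fixed point $(p,O)$ therefore consists of that point and the points $(p,z)$ with $z\in O$. By (3), the fixed point is adjacent to none of them. This contradiction completes the proof of Theorem C. ∎

### Sharpness of Theorem A

Given $A\subseteq2^{\mathbb N}$, define an equivalence relation on $\{0,1\}\times2^{\mathbb N}\times2^{\mathbb N}$ by
$$(i,p,x)\,E\,(j,p',y)\iff p=p',\ \ x\text{ and }y\text{ are eventually equal, and }(i=j\text{ or }p\in A).$$
Finite bit flips act on the last coordinate, with infinite orbits contained in $E$-classes. For any graphing $G$ of $E$, we have $p\in A$ exactly when $(0,p,x)\,G\,(1,p,y)$ for some eventually zero $x$ and $y$.

Taking $A\in\Sigma^0_{n+1}\setminus\Sigma^0_n$ shows that $\Pi^0_n$ cannot be replaced by $\Sigma^0_n$ in A(1). Taking $A$ to be $\Sigma^1_1$ and not Borel shows that "uncountable" cannot be replaced by "infinite" in A(2).

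## 7. Arant's questions

**Proof of Theorem E(1).** Let $P\subseteq\mathbb N^{\mathbb N}\times(\mathbb N^{\mathbb N}\times\mathbb N)$ be a $\Pi^0_n$ set that is universal for $\mathbf\Pi^0_n$. Put
$$B_x=\{k\ge1:P(x,x,k)\}.$$
Let $k\sim_x l$ mean that $k=l$ or that neither $k$ nor $l$ belongs to $B_x$. This is an equivalence relation on $\mathbb N$, and it is $\Sigma^0_n$ in $(x,k,l)$.

Every arithmetical subset of $\mathbb N^{\mathbb N}$ is the one-to-one projection of a $\Pi^0_1$ set: the second coordinate lists the truth values and least witnesses for all instances of subformulas of its definition. So fix a $\Pi^0_1$ set $T\subseteq(\mathbb N^{\mathbb N})^2$ whose section $T_x$ is a singleton if $B_x\neq\emptyset$ and is empty otherwise.

We work on the space
$$(\mathbb N^{\mathbb N}\times\mathbb N)\ \sqcup\ (\mathbb N^{\mathbb N}\times\mathbb N\times\mathbb N^{\mathbb N}\times\mathbb N),$$
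which is computably homeomorphic to $\mathbb N^{\mathbb N}$. Call every pair $(x,k)$ *live*, and call a quadruple $(x,k,u,m)$ *live* if $T(x,u)$. Declare two points $E$-equivalent if either of the following holds:

- both are live, they have the same first coordinate $x$, and their second coordinates are $\sim_x$-equivalent;
- both are quadruples, and they differ at most in the last coordinate.

Liveness does not depend on $m$, so $E$ is an equivalence relation. It is $\Sigma^0_n$ because $n\geq2$.

Each class is countable, since $|T_x|\le1$. Each class containing a quadruple is infinite. If $B_x\ne\emptyset$, the class of $(x,k)$ contains a quadruple. If $B_x=\emptyset$, that class is $\{x\}\times\mathbb N$. So all classes are countably infinite.

Suppose that $G$ is a $\mathbf\Pi^0_n$ graphing of $E$. Choose $p$ such that, for all $x$ and $k$,
$$P(p,x,k)\iff(x,0)\,G\,(x,k).$$
If $k\in B_p$, then $(p,0)$ and $(p,k)$ are adjacent but inequivalent. So $B_p=\emptyset$. But then the class of $(p,0)$ is $\{p\}\times\mathbb N$, and $(p,0)$ has no neighbour in it. This is a contradiction. ∎

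Question 1 of [A] asks only about lightface graphings, and in that form there is also an example for $n=1$. On $\mathbb N\times2^{\mathbb N}$, identify $(i,x)$ with $(j,y)$ if $i=j$, or if $\{i,j\}=\{2e,2e+1\}$ for some $e\in\emptyset'$. For any graphing $G$,
$$e\in\emptyset'\iff\exists x,y\in2^{\mathbb N}\ \ (2e,x)\,G\,(2e+1,y).$$
If $G$ were $\Pi^0_1$, compactness would make $\emptyset'$ a $\Pi^0_1$ set.

**Proof of Theorem E(2).** Write each $z\in\mathbb N^{\mathbb N}$ as $(m,e,e')^\frown(x\oplus y\oplus t)$. Call $z$ *valid* if $m>\max(x(0),y(0))$ and, for every $k$:

- $\varphi^x_e(k)$ halts with output $y(k)$, and $\varphi^y_{e'}(k)$ halts with output $x(k)$;
- $t(k)$ is the larger of the two running times.

Since $t(k)$ bounds both computations, validity is $\Pi^0_1$. If $z$ is valid, then $z\equiv_Tx\equiv_Ty$.

Join each valid $z$ to its components $x$ and $y$. The resulting symmetric relation is $\Pi^0_1$, and the condition on $m$ makes it irreflexive. Any two Turing equivalent points are the components $x,y$ of some valid $z$, so they have a common neighbour. ∎

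Turing equivalence is not $\Sigma^0_2$, even on $2^{\mathbb N}$ [A, proof of Corollary 3.10]. So both parts of Question 2 of [A] have positive answers.

**A remaining question.** The example for the $\mathbf\Sigma^0_3$ lower bound properly contains the orbit relation. We do not know whether $E_\Gamma$ itself has a $G_\delta$ graphing for every continuous action on an arbitrary Polish space.
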